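# THE RELATIVISTIC KMS-CONDITION WITHOUT ASSUMPTIONS ON BOUNDARY EFFECTS

Claude

*Autonomous unpublished manuscript*

## Abstract

Bros and Buchholz derived the relativistic KMS-condition for equilibrium states which are assumed to be strongly resistant to boundary effects. We replace this assumption by a local bound which is necessary and sufficient. We then deduce that bound from properties of the vacuum sector alone, for conformal theories in any dimension and for two-dimensional theories with split wedge algebras, provided the free energy is extensive. In these theories every thermodynamic limit of the approximating Gibbs states satisfies the condition in its strongest form. Finally, we show that the condition can fail for a locally normal, homogeneous, pure phase of a nuclear theory.

## 1. Introduction

Thermal correlation functions of a relativistic theory are expected to be analytic in space as well as in time. Let $\mathcal A$ be the algebra of observables in $d=s+1$ dimensions and $\alpha_x$ the translations. Put $e=(1,\mathbf 0)$ and
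$$D=V_+\cap(\beta e-V_+).$$
Bros and Buchholz [BB] gave the expectation the following form.

**Relativistic KMS-condition:** *A translation invariant state $\omega$ satisfies the condition at inverse temperature $\beta$ if, for all local $A,B\in\mathcal A$, there is a function $F$ analytic in $\mathbb R^d+iD$ with*
$$F(x)=\omega(A\alpha_x(B)),\qquad F(x+i\beta e)=\omega(\alpha_x(B)A).$$
*These values are to be attained continuously within closed subcones of $V_+$ and of $\beta e-V_+$, respectively.*

In [BB] the condition is proved for limits $\omega$ of the local Gibbs states $\omega_{\beta,\Lambda}$ of [BJ], under the hypothesis of *strong resistance to boundary effects*. This means that each bounded region $\mathcal O$ lies in some box $\Lambda$ for which
$$\omega(A^*A)\le c\,\omega_{\beta,\Lambda}(A^*A),\qquad A\in\mathcal A(\mathcal O).\tag{1.1}$$
A weaker hypothesis of the same kind gives a smaller tube. Both are assumptions on the limit state, and neither is derived from the underlying theory.

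To our knowledge, unconditional proofs have been confined to explicit models. The most advanced is the treatment of $P(\phi)_2$ by Gérard and Jäkel [GJ] and by Jäkel and Robl [JR], which rests on the Euclidean measure. The corresponding decay at spacelike momenta has also been derived by formal arguments in [BPRSS].

We prove the following.

1. In any dimension, the relativistic KMS-condition for a translation invariant KMS-state is *equivalent* to a local estimate, the cooling bound. Relation (1.1) implies this bound (Sec. 3).
2. In a conformal theory in any dimension $d\ge2$ obeying the Stefan–Boltzmann bound, every limit of the Gibbs states on large spheres satisfies the relativistic KMS-condition (Sec. 4).
3. The same holds for limits of local Gibbs states in any two-dimensional theory with duality, split wedge algebras and an extensive nuclearity bound (Sec. 5).
4. Local normality and the ordinary KMS-condition do not imply even the weakest version of the condition considered in [BB]. This remains so if one adds the passivity condition for moving observers proposed there (Sec. 6).

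In 2 and 3 nothing is assumed about the limit state, and no Euclidean measure is used. The existence of states satisfying the condition in general non-conformal theories with $d\ge3$ remains open.

The difficulty is that the spectrum condition yields estimates which deteriorate exponentially with the volume. We reflect a local operator repeatedly until its copies fill a fixed fraction of the volume, so that the loss per copy is bounded. This is the multiple reflection method of constructive field theory and statistical mechanics [GlJ, FILS].

Two ingredients make the method available in the algebraic setting. The first is spatial reflection positivity of Gibbs states, which we obtain from Borchers' theorem [Bo]; its vacuum analogue is the wedge reflection positivity of [C]. The second is an additivity estimate for commuting operators, related in spirit to the bounds of [Bu].

Sec. 2 contains the assumptions and the additivity estimate. The modular theory and the spherical geometry are placed in two appendices.

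## 2. Local operators which lower the energy-momentum

We write $xy$ for the Minkowski product and $|x|$ for the Euclidean norm.

1. *(Locality)* To each double cone $\mathcal O$ belongs a von Neumann algebra $\mathcal R(\mathcal O)$ on $\mathcal H$. The net is isotonous and irreducible, and spacelike separated algebras commute.

2. *(Covariance)* A Lie group $G$ containing the translations acts covariantly through a continuous unitary representation $U$, and $\alpha_x=\mathrm{Ad}\,e^{iPx}$. Except in Sec. 4, $G$ is the translation group.

3. *(Stability)* The spectrum of $P=(H,\mathbf P)$ lies in $\overline V_+$. There is a $U$-invariant unit vector $\Omega$, cyclic and separating for the local algebras.

A local operator $A$ is *smooth* if $g\mapsto U(g)AU(g)^{-1}$ is $C^\infty$ in norm. For any generator $Q$ of $U$, the commutator $[Q,A]$ is then smooth and localized in any slightly larger region. We let $\mathcal A$ be the norm closure of the smooth local operators and put $\mathcal A(\mathcal O)=\mathcal A\cap\mathcal R(\mathcal O)$. As in [BB], the translations act continuously on $\mathcal A$.

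A *path in $\mathcal O$* is a norm-$C^1$ map $b:[0,1]\to\mathcal R(\mathcal O)$ with smooth values, such that $[Q,b(t)]$ is norm continuous in $t$ for every generator $Q$. We define
$$c_Q(b)=\|b(1)\|+\int_0^1\|b'(t)-[Q,b(t)]\|\,dt,\qquad \nu_{\mathcal O,y}(B)=\inf_{b(0)=B}c_{yP}(b),\tag{2.1}$$
the infimum being over paths in $\mathcal O$. A path of small cost is a strictly local substitute for $e^{tQ}Be^{-tQ}$ which ends near $0$. So $\nu_{\mathcal O,y}(B)$ is small when $B$ strongly lowers $yP$.

**Lemma 2.1:** *Let $Q\ge0$ be a generator and $b_1,\dots,b_N$ paths. Suppose that $b_j(t)$, $b_j'(t)$ and $[Q,b_j(t)]$ commute with $b_i(t)$ for $i\ne j$. Then*
$$\|b_1(0)\cdots b_N(0)\,e^{-Q}\|\le\prod_j c_Q(b_j).$$

**Proof:** Put $r_j=b_j'-[Q,b_j]$. For $S\subset\{1,\dots,N\}$ let $b_S=\prod_{j\in S}b_j$ and $m_S(u)=\|b_S(u)e^{-(1-u)Q}\|$. By the Leibniz rule and commutativity, we have for $u\le t\le1$, weakly on the domain of $Q$,
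$$\frac d{dt}\,e^{-(t-u)Q}b_S(t)e^{-(1-t)Q}=\sum_{j\in S}e^{-(t-u)Q}\,r_j(t)\,b_{S\setminus j}(t)\,e^{-(1-t)Q}.$$
Hence
$$m_S(u)\le\prod_{j\in S}\|b_j(1)\|+\sum_{j\in S}\int_u^1\|r_j(t)\|\,m_{S\setminus j}(t)\,dt .$$
The products $\prod_{j\in S}\big(\|b_j(1)\|+\int_u^1\|r_j\|\big)$ satisfy this relation with equality. Since $m_\emptyset\le1$, they dominate $m_S(u)$ by induction on $|S|$. Now put $u=0$. ∎

The proof does not use the localization of the paths, so the lemma also applies to their images under symmetries. We combine it with an elementary inequality for commuting positive generators $Q_\pm$:
$$\|Ye^{-(Q_++Q_-)/2}\|^2=\|Ye^{-Q_+}e^{-Q_-}Y^*\|\le\|Ye^{-Q_+}\|\,\|Ye^{-Q_-}\|.\tag{2.2}$$

Two standard facts will be needed.

a) A state is KMS at $\beta$ iff, for all local $A,B\in\mathcal A$ and $u\in\mathbb R$,
$$\int e^{-(t-u)^2}\omega(A\alpha_{te}(B))\,dt=\int e^{-(t-u+i\beta)^2}\omega(\alpha_{te}(B)A)\,dt.\tag{2.3}$$
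Indeed, every function with Fourier transform in $C_0^\infty$ is a superposition of translated Gaussians, so [BR, Prop. 5.3.12] applies.

b) Let $\mu$ be a finite positive measure on $\mathbb R$. If $\int e^{it\lambda}d\mu(\lambda)$ is the continuous boundary value of a function analytic in $0<\mathrm{Im}\,t<t_0$, then $\int e^{-u\lambda}d\mu<\infty$ for $0\le u<t_0$ [L, Sec. 11.1].

## 3. A necessary and sufficient criterion

**Criterion:** *A state $\omega$ obeys the* cooling bound *at $\beta$ if for each double cone $\mathcal O$, each $0<\gamma<\beta$ and each $0<\delta<1$ there is a constant $C$ such that*
$$\omega(B^*B)\le C\sup_{|\mathbf v|\le1,\ |\mathbf v-\mathbf n|\le\delta}\nu_{\mathcal O,\gamma(1,\mathbf v)}(B)^{1/2}\tag{3.1}$$
*for all unit vectors $\mathbf n\in\mathbb R^s$ and all smooth $B\in\mathcal R(\mathcal O)$ with $\|B\|\le1$.*

Strong resistance implies this bound. The state $\omega_{\beta,\Lambda}$ has a density matrix proportional to $Ee^{-\beta H}E$. Here $E$ is a projection commuting with $\mathcal A(\mathcal O)$, and $Ee^{-\varepsilon H}$ is of trace class for all $\varepsilon>0$ [BB, Sec. 2]. So (1.1) gives $\omega(B^*B)\le C\|Be^{-\gamma H}\|$. By (2.2) and Lemma 2.1 with $N=1$, this is at most $C\nu_{\mathcal O,\gamma(1,\mathbf n)}(B)^{1/2}$.

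**Proposition 3.1:** *A translation invariant KMS-state satisfies the relativistic KMS-condition iff it obeys the cooling bound.*

**Proof:** Let $(\pi,\Omega_\omega)$ be the GNS-representation and $P_\omega$ the generators of the translations fixing $\Omega_\omega$. Define positive measures $\mu_A$ by
$$\omega(A^*\alpha_x(A))=\int e^{ipx}\,d\mu_A(p).$$
The KMS-condition gives $d\mu_A(p)=e^{\beta p_0}d\mu_{A^*}(-p)$. Steps 1 and 2 prove sufficiency, and step 3 proves necessity.

**1.** We localize $\mu_A$ with a Gaussian window, as in the Fourier–Bros–Iagolnitzer transform. Let $A\in\mathcal R(\mathcal O_0)$ be smooth with $\|A\|\le1$. Fix $0<\varepsilon<\min(1,\beta)$ and put $T^2=4\beta/\varepsilon$. Choose $\chi\in C_0^\infty(\mathbb R^d)$ with $0\le\chi\le1$, $|\nabla\chi|\le1$ and $\chi=1$ for $|x|\le T$. Choose $\mathcal O\supset\mathcal O_0+\mathrm{supp}\,\chi$.

For $q\in\mathbb R^d\setminus\{0\}$ and $y=\gamma(1,\mathbf v)$ as in (3.1), put $\lambda=\varepsilon|q|$ and
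$$f(z)=(\lambda/\pi)^{d/2}\exp\Big(-iqz-\lambda\sum_\mu z_\mu^2\Big),\qquad b(t)=\int\chi(x)f(x+ity)\,\alpha_x(A)\,dx .$$
The operator $B=b(0)$ is independent of $y$, and $\|B\|\le1$. Since $[yP,\alpha_x(A)]=-i\partial_y\alpha_x(A)$, where $\partial_y$ is the derivative in $x$ along $y$, partial integration gives
$$b'(t)-[yP,b(t)]=-i\int(\partial_y\chi)(x)\,f(x+ity)\,\alpha_x(A)\,dx .$$

We have $|f(x+ity)|=e^{tqy+\lambda t^2|y|^2}|f(x)|$ and $|y|^2\le2\beta^2$. Moreover,
$$\int_{|x|\ge T}|f|\le2^{d/2}e^{-\lambda T^2/2}=2^{d/2}e^{-2\beta|q|}.$$
Since $tqy-2\beta|q|\le qy$ for $0\le t\le1$, it follows that
$$\nu_{\mathcal O,y}(B)\le(1+2^{1+d/2}\beta)\exp\big(qy+2\beta^2\varepsilon|q|\big).\tag{3.2}$$

Now take $\gamma=\beta-\varepsilon$, $\delta=\varepsilon$, and $\mathbf n$ with $\mathbf q=|\mathbf q|\mathbf n$. For all admissible $\mathbf v$,
$$qy\le\beta(q_0-|\mathbf q|)+(2+\beta)\varepsilon|q|.$$
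As $|q|\to\infty$, the integral $\int\chi f e^{ipx}dx$ tends to $1$, uniformly for $p$ in the unit ball $K_q$ around $q$. Thus $\mu_A(K_q)\le4\,\omega(B^*B)$ for large $|q|$. The region $\mathcal O$ does not depend on $q$. So (3.1) and (3.2) give, after renaming $\varepsilon$,
$$\mu_A(K_q)\le C_\varepsilon\|A\|^2\exp\Big(\frac\beta2(q_0-|\mathbf q|)+\varepsilon|q|\Big)\tag{3.3}$$
for all $q$ and all $\varepsilon>0$. Every local $A\in\mathcal A$ is a norm limit of smooth operators in a slightly larger region, so (3.3) holds for such $A$ as well.

**2.** We also have $\mu_A(K_q)\le\|A\|^2$ and, by the KMS-condition, $\mu_A(K_q)\le e^{\beta(q_0+1)}\|A\|^2$. The set $\overline D$ is the convex hull of $0$, $\beta e$ and the points $\frac\beta2(1,\mathbf n)$. The three bounds therefore combine to
$$\mu_A(K_q)\le C_\varepsilon\|A\|^2e^{h(q)+\varepsilon|q|},\qquad h(q)=\min_{y\in\overline D}qy.$$
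If $y\in D$ has distance $\kappa$ from the boundary, then $qy\ge h(q)+\kappa|q|$. Taking $\varepsilon<\kappa$ and summing over a lattice of balls, we get
$$\int e^{-py}\,d\mu_A(p)<\infty,\qquad y\in D.\tag{3.4}$$

By the Cauchy–Schwarz inequality, the spectral integral
$$F(z)=(\pi(A^*)\Omega_\omega,\,e^{iP_\omega z}\pi(B)\Omega_\omega)$$
converges absolutely for $\mathrm{Im}\,z\in D\cup\{0,\beta e\}$. On the convex hull of finitely many such points $y_i$ we have $e^{-py}\le\sum_ie^{-py_i}$. Dominated convergence gives analyticity in the tube and continuity at both edges within closed subcones. The value at $\mathrm{Im}\,z=\beta e$ is the required one by the KMS-condition.

**3.** Conversely, assume the relativistic KMS-condition. Fact b), applied along rays in $V_+$, gives (3.4). Let $y=\gamma(1,(1-\delta)\mathbf n)$ and $Q=yP_\omega$. The points $y/2$ lie in a compact subset of $D$ as $\mathbf n$ varies. By the closed graph theorem and the convexity argument just used, there is $C\ge1$, independent of $\mathbf n$, with
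$$\|e^{-Q/4}\pi(A)\Omega_\omega\|\le C\|A\|$$
for all $A\in\mathcal A$ localized in a fixed neighbourhood of $\overline{\mathcal O}$.

For $k\ge0$ let $E_k$ be the spectral projection of $Q$ for $[-k,\infty)$. Then
$$\|e^{-tQ}E_k\pi(A)\Omega_\omega\|\le2Ce^{3k/4}\|A\|,\qquad 0\le t\le1.$$
For a path $b$ starting at $B$, the derivative of $e^{-tQ}E_k\pi(b(t))\Omega_\omega$ is $e^{-tQ}E_k\pi(b'-[yP,b])\Omega_\omega$. With $\nu=\nu_{\mathcal O,y}(B)$ we obtain
$$\|E_k\pi(B)\Omega_\omega\|\le2Ce^{3k/4}\nu,\qquad\|(1-E_k)\pi(B)\Omega_\omega\|\le Ce^{-k/4}.$$
For $\nu\le1$, optimizing over $k$ gives $\omega(B^*B)\le9C^2\nu^{1/2}$. For $\nu>1$ this is trivial. ∎

## 4. The thermodynamic limit in conformal theories

We add two assumptions.

4. *(Conformal covariance)* $G$ is the covering of the conformal group, and the net extends to a local, covariant family of algebras on the cylinder $\mathbb R\times S^s$, with coordinates $(\tau,\xi)$. Consider the double cone over a hemisphere at $\tau=0$, and let $\theta$ be the reflection in the boundary of that hemisphere. Then the modular conjugation $J$ of this double cone implements $(\tau,\xi)\mapsto(-\tau,\theta\xi)$ on the algebras and on $U(G)$.

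5. *(Stefan–Boltzmann bound)* The generator $L$ of the $\tau$-translations satisfies $\mathrm{Tr}\,e^{-bL}\le\exp(c\,b^{-s})$ for $0<b\le1$.

Assumption 4 lists standard properties of conformal nets [BGL]. Assumption 5 says that the free energy is extensive.

Let $u_0,\dots,u_s$ be the standard basis of $\mathbb R^{s+1}$ and $\vartheta$ the angular distance from $u_0$. For $R>0$ we embed Minkowski space in the cylinder by
$$t\pm|\mathbf x|=2R\tan\frac{\tau\pm\vartheta}2 .$$
Different values of $R$ are related by dilations.

Let $M(\zeta)$, $\zeta\in\Lambda^2\mathbb R^{s+1}$, be the generators of the rotations of $S^s$. Write $Q^\#=e^{i\pi L}Qe^{-i\pi L}$; this is the Cartan involution of $so(d,2)$. With a suitable sign convention for $M$, we have on the smooth vectors
$$L/R=H+H^\#,\qquad M(u_0\wedge u_i)/R=\mathbf P_i+\mathbf P_i^\#.\tag{4.1}$$
The operators $H^\#$ and $\mathbf P_i^\#$ are $R^{-2}$ times fixed generators of special conformal transformations. The $M(u_i\wedge u_k)$ with $i,k\ge1$ generate the rotations of Minkowski space and do not depend on $R$. By (4.1) and the spectrum condition,
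$$L\pm M(u_0\wedge u_i)\ge0.$$

The Gibbs state on the sphere of radius $R$ is
$$\omega_R(A)=\mathrm{Tr}(e^{-\beta L/R}A)\big/\mathrm{Tr}\,e^{-\beta L/R}.$$
The denominator is at least $1$, since $L\Omega=0$.

**Lemma 4.1:** *If $X$ is localized over a hemisphere at $\tau=0$, with modular conjugation $J$, then $|\omega_R(X)|^2\le\omega_R(X\,JXJ)$.*

**Proof:** The cones $V_\pm$ are the double cones over the hemisphere $\vartheta<\pi/2$ at $\tau=\pm\pi/2$. The group $\mathrm{Ad}\,e^{itH}$ maps $\mathcal R(V_\pm)$ into itself for $\pm t\ge0$. Hence $\mathrm{Ad}\,e^{itH^\#}$ maps $\mathcal R(V_+)$ into itself for $t\le0$.

By Lemma A.1, $e^{-bH}$ and $e^{-bH^\#}$ are reflection positive for $\mathcal R(V_+)$, in the sense of Appendix A. So is $e^{-bL}$, by (4.1) and Trotter's formula. Since $L$ commutes with rotations and $\tau$-translations, this holds for every hemisphere.

Thus $e^{-bL/2}$ and $XJXJe^{-bL/2}$ are reflection positive Hilbert–Schmidt operators. Lemma A.1 (iv) gives $\omega_R(XJXJ)\ge0$. Now apply the Cauchy–Schwarz inequality to the form $\omega_R(XJYJ)$ with $Y=1$. ∎

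**Proposition 4.2:** *Under assumptions 1–5 and for any $\beta>0$, every weak-$\ast$ limit point $\omega$ of $\omega_R$ on $\mathcal A$, as $R\to\infty$, is translation invariant and satisfies the relativistic KMS-condition.*

**Proof:** We verify the hypotheses of Proposition 3.1 in three steps.

**1.** By (4.1), the automorphism groups generated by $L/R$ and $M(u_0\wedge u_i)/R$ converge to the translations. The convergence is in norm on each $A\in\mathcal A$, locally uniformly in the group parameter. The state $\omega_R$ is invariant under these groups and satisfies (2.3) for the first of them. Hence $\omega$ is a translation invariant KMS-state.

**2.** Since $\nu_{\mathcal O,y}$ decreases as $\mathcal O$ grows, it suffices to prove (3.1) for $\mathcal O=\{|t|+|\mathbf x|<r\}$. Choose the axes so that $\mathbf n=u_1$. Put $\eta=\delta/4s$ and $\rho=2r/R$. The closure of $\mathcal O$ lies in the double cone over the cap of angular radius $\rho$ around $u_0$.

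For large $R$, Lemma B.1 provides successive reflections which double this cap into
$$N\ge(\eta R/16r)^s$$
disjoint caps. Each of them is the image of the first under some $g\in O(s+1)$, implemented by a product $V_g$ of modular conjugations. Put $Y=\prod_gV_gBV_g^{-1}$; the factors commute. Applying Lemma 4.1 at each doubling, and then assumption 5, we obtain
$$\omega_R(B^*B)^N\le\omega_R(Y^*Y)\le\|Ye^{-\gamma L/R}\|\,\exp\frac{cR^s}{(\beta-\gamma)^s}.\tag{4.2}$$

**3.** Let $Q_\pm=\gamma\big(L\mp M(u_0\wedge u_1)\big)/R\ge0$. By assumption 4 and antilinearity, $JLJ=L$ and $JM(\zeta)J=-M(\theta\zeta)$. Therefore
$$V_g^{-1}M(\zeta)V_g=\det g\cdot M(g^{-1}\zeta).$$
By Lemma B.1, the unit bivector $g^{-1}(u_0\wedge u_1)$ lies within $2s\eta\le\delta$ of $\pm u_0\wedge u_1$. Hence
$$\det g\cdot g^{-1}(u_0\wedge u_1)=\sigma\,(u_0\wedge\mathbf v+\zeta'),$$
where $\sigma=\pm1$, $|\mathbf v|\le1$, $|\mathbf v-\mathbf n|\le\delta$, and $\zeta'\in\Lambda^2\mathbb R^s$ has norm at most $1$. By (4.1),
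$$V_g^{-1}Q_\sigma V_g=\gamma(H-\mathbf v\cdot\mathbf P)+O(1/R).\tag{4.3}$$
The remainder is a combination of fixed generators whose coefficients are $O(1/R)$, uniformly in $g$.

Let $\bar\nu$ be any number larger than the supremum of $\nu_{\mathcal O,\gamma(1,\mathbf v)}(B)$ over the admissible $\mathbf v$. The cost of a fixed path depends continuously on the generator. By compactness there are finitely many paths starting at $B$ such that, for large $R$ and every $g$, one of them has cost less than $\bar\nu$ for the generator (4.3). Its image under $\mathrm{Ad}\,V_g$ has the same cost for $Q_\sigma$.

Let $N_\pm$ be the number of $g$ with $\sigma=\pm1$. Apply Lemma 2.1 to the corresponding factors of $Y$, and bound the other factors by $1$. This gives $\|Ye^{-Q_\pm}\|\le\bar\nu^{N_\pm}$. By (2.2), $\|Ye^{-\gamma L/R}\|\le\bar\nu^{N/2}$. The $N$-th root of (4.2) now reads
$$\omega_R(B^*B)\le\bar\nu^{1/2}\exp\Big[c\Big(\frac{16r}{\eta(\beta-\gamma)}\Big)^s\Big]$$
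for all large $R$. The exponential is independent of $R$, $B$ and $\mathbf n$. So $\omega$ obeys the cooling bound. ∎

## 5. The thermodynamic limit in two dimensions

Now let $d=2$; neither conformal nor Lorentz covariance is assumed. Let $\mathcal M_a$ be the von Neumann algebra generated by the local algebras in the wedge $x_1>a+|x_0|$, and put $\mathcal M=\mathcal M_0$. Let $\mathcal R(a,b)$ be the algebra of the double cone over the interval $(a,b)$. Assumptions 4 and 5 are replaced by the following.

4′. *(Duality and split property for wedges)* $\mathcal R(a,b)=\mathcal M_a\cap\mathcal M_b'$. In suitable units of length, there is a type I factor $\mathcal N$ with $\mathcal M_1\subset\mathcal N\subset\mathcal M$.

5′. *(Nuclearity)* For each $\varepsilon>0$ there is $c_\varepsilon$ such that, for $b-a\ge1$, the map $A\mapsto e^{-\varepsilon H}A\Omega$ on $\mathcal R(a,b)$ has nuclear norm at most $e^{c_\varepsilon(b-a)}$.

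Assumption 4′ is a customary framework for massive theories [M]. Assumption 5′ is the nuclearity condition of [BW, BB] with the physical dependence on the volume.

Let $J$ be the modular conjugation of $(\mathcal M,\Omega)$ and $j=\mathrm{Ad}\,J$. By Borchers' theorem $JPJ=P$, and hence $j(\mathcal R(a,b))=\mathcal R(-b,-a)$.

Let $\mathcal N_b^+$ be the translate of $\mathcal N$ by $b$, and $\mathcal N_a^-$ the translate of $j(\mathcal N)$ by $a$. For $a<b$ these type I factors commute. They give a factorization $\mathcal H=\mathcal H_-\otimes\mathcal H_{a,b}\otimes\mathcal H_+$ with
$$\mathcal R(a,b)\subset\mathcal B(\mathcal H_{a,b})\subset\mathcal R(a-1,b+1).$$

Let $E_{a,b}$ be the reduced density matrix of $\Omega$ on $\mathcal H_-\otimes\mathcal H_+$, tensored with the identity on $\mathcal H_{a,b}$. It is a positive contraction commuting with $\mathcal R(a,b)$, and it takes the place of the projection used in [BJ]. For $X\in\mathcal R(a,b)$ put
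$$Z(a,b;X)=\mathrm{Tr}\,(XE_{a,b}\,e^{-\beta H}),\qquad Z(b-a)=Z(a,b;1).$$
By part (i) of the next lemma this is a non-zero positive functional of $X$.

**Lemma 5.1:**

*(i) $\|e^{-\varepsilon H}E_{a,b}\|_1\le e^{c_\varepsilon(b-a+2)}$.*

*(ii) There are Hilbert space vectors $\psi(X,b)$, for $b>0$ and $X\in\mathcal R(0,b)$, such that*
$$\big(\psi(Y,a),\psi(X,b)\big)=Z(-a,b;j(Y)X).\tag{5.1}$$

*(iii) There is $p\in\mathbb R$ such that $Z(\ell+u)/Z(\ell)\to e^{pu}$ as $\ell\to\infty$, for each $u$.*

**Proof:** (i) For $\xi\in\mathcal H$ let $V(\xi)\in\mathcal B(\mathcal H_{a,b})$ be the partial trace of $|\xi\rangle\langle\Omega|$. Then $V$ is linear, $\|V(\xi)\|\le\|\xi\|$ and $V(\xi)\Omega=E_{a,b}\xi$. So $e^{-\varepsilon H}E_{a,b}$ is the composition of $V$ with the nuclear map of 5′ for $(a-1,b+1)$.

(ii) On $\mathcal H\otimes\mathcal H$ let $\Sigma_b^\pm$ be the flip operator in $\mathcal N_b^\pm\otimes\mathcal N_b^\pm$. Then $(j\otimes j)(\Sigma_b^+)=\Sigma^-_{-b}$, and the compression of $\Sigma_a^-\Sigma_b^+$ to $\mathcal H\otimes\Omega$ is $E_{a,b}$.

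Given finitely many $X_i\in\mathcal R(0,b_i)$, put $K=\sum_i(X_i\otimes1)\Sigma_{b_i}^+\in\mathcal M\otimes\mathcal M$. The compression of $K\,(j\otimes j)(K)$ is
$$T=\sum_{i,k}j(X_k)X_i\,E_{-b_k,b_i}.$$
By Lemma A.1, $T$ is reflection positive for $\mathcal M$, and so is $S_n=E_{-n,n}$. The same holds for $e^{-\beta H/2}$, because $H$ is a sum of two commuting generators of lightlike translations. By (i) and Lemma A.1 (iv),
$$\mathrm{Tr}\,(S_nTe^{-\beta H})=\mathrm{Tr}\,\big(e^{-\beta H/2}S_n\cdot Te^{-\beta H/2}\big)\ge0 .$$

Any weak limit point of $S_n$ commutes with all local operators and is therefore a scalar. The Cauchy–Schwarz inequality for the reflection form of $\Omega\otimes\Omega$ gives
$$(\Omega,S_n\Omega)\ge(\Omega\otimes\Omega,\,\Sigma_n^+\,\Omega\otimes\Omega)^2=(\mathrm{Tr}\,\rho_{\mathcal N}^2)^2>0,$$
where $\rho_{\mathcal N}$ is the density matrix of the vacuum on $\mathcal N$. So the scalar is strictly positive. Since $Te^{-\beta H}$ is of trace class, $\mathrm{Tr}\,(Te^{-\beta H})\ge0$. This says that the right side of (5.1) is a positive semidefinite kernel.

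(iii) By (5.1), $Z(a+b)^2\le Z(2a)Z(2b)$. By (i), $\log Z$ is bounded above by a linear function. It is therefore convex, and its slope increases to a finite limit $p$. ∎

Let $\omega_{a,b}$ be the state with density matrix $E_{a,b}^{1/2}e^{-\beta H}E_{a,b}^{1/2}/Z(b-a)$. On $\mathcal R(a,b)$ it equals $Z(a,b;\cdot)/Z(b-a)$.

**Proposition 5.2:** *Under assumptions 1–3, 4′, 5′ and for any $\beta>0$, every weak-$\ast$ limit point $\omega$ of $\omega_{-\ell,\ell}$ on $\mathcal A$, as $\ell\to\infty$, is translation invariant and satisfies the relativistic KMS-condition.*

**Proof:** We again verify the hypotheses of Proposition 3.1.

**1.** Let $X\in\mathcal R(0,w)$, and let $u,v\to\infty$ with $u-v$ bounded. By Lemma 5.1,
$$\omega_{-u,v}(X)=(1+o(1))\Big(\frac{\psi(1,u)}{Z(2u)^{1/2}},\ \frac{\psi(X,v)}{Z(2v)^{1/2}}\Big).$$
The second vector has norm at most $\|X\|$. The first is a unit vector, and its values at $u$ and $u+a$ have scalar product
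$$Z(2u+a)\big/\big(Z(2u)Z(2u+2a)\big)^{1/2}\longrightarrow1 .$$
So moving the left wall by a fixed distance changes the expectation value by $o(1)$. For $X\in\mathcal R(-w,0)$ the same argument applies to the right wall. By covariance of the construction, both statements hold for every local $X$. Moving both walls shows that $\omega$ is invariant under spatial translations.

**2.** Let $A,B\in\mathcal A$ be local, let $\ell$ be large, and put $E=E_{-\ell,\ell}$. On $0\le\mathrm{Im}\,z\le\beta$ define
$$Z(2\ell)\,F_\ell(z)=\mathrm{Tr}\,(AEe^{izH}Be^{-(\beta+iz)H})=\mathrm{Tr}\,(Ae^{izH}Be^{-(\beta+iz)H}E).$$
The first expression is used for $\mathrm{Im}\,z\ge\beta/3$ and the second for $\mathrm{Im}\,z\le2\beta/3$. They agree in the overlap because $[A,E]=0$.

By Lemma 5.1, $F_\ell$ is continuous, analytic in the interior and bounded by $e^{C\ell}$. For $|t|\le\ell/2$ its boundary values are $\omega_{-\ell,\ell}(A\alpha_{te}(B))$ and $\omega_{-\ell,\ell}(\alpha_{te}(B)A)$. Apply Cauchy's theorem to $e^{-(z-u)^2}F_\ell(z)$. The range $|t|>\ell/2$ contributes $O(e^{C\ell-\ell^2/5})$. In the limit we get (2.3), so $\omega$ is a KMS-state. In particular it is invariant in time.

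**3.** By translation invariance we may suppose that $\overline{\mathcal O}$ lies in the double cone over $(0,w)$. Put $X_0=B^*B$, and let $X_{k+1}$ be the translate of $j(X_k)X_k$ by $2^kw$. Then $X_k\in\mathcal R(0,2^kw)$. Put
$$z_k=Z(-u,\,2^kw+u;\,X_k)=\big(\psi(1,u),\psi(X_k,2^kw+u)\big).$$
The Cauchy–Schwarz inequality gives $z_k^2\le Z(2u)\,z_{k+1}$. Hence, with $N=2^k$,
$$z_0/Z(2u)\le\big(z_k/Z(2u)\big)^{1/N}.\tag{5.2}$$

We have $X_k=Y^*Y$, where $Y$ is a product of $N$ spacelike separated copies of $B$. The copies are produced by translations and by $J$, all of which commute with $P$. Let $\mathbf n=\pm1$ and $\nu=\nu_{\mathcal O,\gamma(1,\mathbf n)}(B)$. Lemma 2.1 and (2.2) give $\|Ye^{-\gamma H}\|\le\nu^{N/2}$. Therefore
$$z_k\le\|Ye^{-\gamma H}\|\,\|e^{-(\beta-\gamma)H}E_{-u,Nw+u}\|_1\le\nu^{N/2}\,e^{c_{\beta-\gamma}(Nw+2u+2)}.$$
Letting $k\to\infty$ in (5.2), we obtain
$$\omega_{-u,w+u}(B^*B)\le\frac{Z(2u)}{Z(2u+w)}\,e^{c_{\beta-\gamma}w}\,\nu^{1/2}.$$
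By step 1 and Lemma 5.1 (iii), $\omega(B^*B)\le e^{(c_{\beta-\gamma}-p)w}\nu^{1/2}$. This is the cooling bound. ∎

## 6. An equilibrium state which violates the condition

Two routes to a result for *all* equilibrium states are suggested in [BB]. The first starts from local normality. The second, formula (6.2) there, requires that for each future-directed timelike $y$ and each $\mathcal O$
$$\sup_W\ i\frac d{dt}\,\omega\big(W^*\alpha_{ty}(W)\big)\Big|_{t=0}<\infty,\tag{6.1}$$
where $W$ runs through the differentiable unitaries in $\mathcal A(\mathcal O)$. Neither suffices. Our example uses the fact that a chemical potential does not affect the KMS-condition on gauge invariant observables [AHKT].

**Proposition 6.1:** *There is a Poincaré covariant net in $d=4$, satisfying 1–3 and the nuclearity condition of [BB], with the following property. For every $\beta>0$ it has a translation invariant, primary, locally normal KMS-state $\omega$ which obeys (6.1), and a local $A\in\mathcal A$ with*
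$$\int e^{-py}\,d\mu_A(p)=\infty\qquad\text{whenever }\mathbf y\ne0 .$$
*By fact b), for such $y$ the function $t\mapsto\omega(A^*\alpha_{ty}(A))$ is not the continuous boundary value of a function analytic in any strip $0<\mathrm{Im}\,t<t_0$.*

**Proof:** We construct the state, establish its regularity, and then exhibit $A$.

**1.** Take free complex scalar fields $\phi_n$ of masses $m_n=4^n$, $n\ge1$. Let $\mathcal R(\mathcal O)$ be the part of the local field algebra invariant under $\prod_nU(1)$, acting on the neutral subspace. The Buchholz–Wichmann estimate [BW, F] bounds the nuclear norm, for large $r$ and small $\varepsilon$, by
$$\exp\Big(c\,(r/\varepsilon)^3\sum_n\big|\log(1-e^{-\varepsilon m_n/2})\big|\Big)\le\exp(c'r^3\varepsilon^{-4}).$$

Let $\omega$ be the quasifree state in which particles $(+)$ and antiparticles $(-)$ have the occupation numbers
$$\rho_n^\pm(\mathbf k)=\big(e^{\beta(k_0\mp\kappa_n)}-1\big)^{-1},\qquad k_0=(m_n^2+\mathbf k^2)^{1/2},$$
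with chemical potentials $\kappa_n=\max(0,\,m_n-3\beta^{-1}\log m_n)$. For large $n$,
$$\rho_n^-\le\rho_n^+,\qquad m_n^{-3}e^{-\beta(k_0-m_n)}\le\rho_n^+\le2m_n^{-3}e^{-\beta(k_0-m_n)}.\tag{6.2}$$
The $n$-th species thus contributes $O(m_n^{-1/2})$ to the energy density, and the total is finite.

**2.** On Weyl operators, $\omega$ is the vacuum state shifted by a stationary Gaussian random solution of the field equations with this mean energy density. Multiply its Cauchy data by a smooth cutoff equal to $1$ near the base of $\mathcal O$. Because of the mass gap, the resulting solution has finite mean energy and almost surely defines a coherent vector in Fock space. Averaging these vector states gives a density matrix $\sigma$ with $\mathrm{Tr}\,\sigma H<\infty$ which represents $\omega$ near $\mathcal O$.

So $\omega$ is locally normal. Moreover, the expression in (6.1) is the expectation value in $\sigma$ of $yP-W^*(yP)W$. It is therefore at most $\mathrm{Tr}\,\sigma\,yP<\infty$.

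The state is KMS for the time translations composed with gauge transformations, hence for $\alpha_{te}$ on $\mathcal A$. It clusters in time by the Riemann–Lebesgue lemma. The centre of a KMS-representation is pointwise invariant in time, so $\omega$ is primary.

**3.** Let $h\ne0$ be a real radial test function supported in the unit ball, and put $h_n(\mathbf x)=h(\sqrt{m_n}\,\mathbf x)$. Normalize the time-zero field $\phi_n(h_n)+\phi_n(h_n)^*$ so that its particle and antiparticle wave functions both equal the unit vector
$$f_n(\mathbf k)=\mathrm{const}\cdot k_0^{-1/2}\,\hat h(\mathbf k/\sqrt{m_n}).$$
Let $A_n$ be the gauge average of the corresponding Weyl operator. The Weyl relations give
$$\omega(A_n^*\alpha_x(A_n))=e^{-w_+(0)-w_-(0)}\sum_{l\ge0}\frac{\big(w_+(x)w_-(x)\big)^l}{l!^2},$$
where
$$w_\pm(x)=\int|f_n|^2\big[(1+\rho_n^\pm)e^{ikx}+\rho_n^\mp e^{-ikx}\big]\,d^3\mathbf k .$$
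All terms are Fourier transforms of positive measures, and $w_+(0)+w_-(0)\le3$ for large $n$. Keeping only part of the term $l=1$, we see that $\mu_{A_n}$ dominates the image under $(k',k)\mapsto k'-k$ of
$$e^{-3}\,|f_n(\mathbf k')|^2\,|f_n(\mathbf k)|^2\,\rho_n^+(\mathbf k)\,d^3\mathbf k'\,d^3\mathbf k .$$

Let $\mathbf n=\mathbf y/|\mathbf y|$. Restrict to the balls $|\mathbf k|\le\sqrt{m_n}$ and $|\mathbf k'-3\sqrt{m_n}\,\mathbf n|\le\sqrt{m_n}$. Then $k'-k$ lies in
$$\Gamma_n=\{p:\ |p_0|\le8,\ \ \mathbf p\cdot\mathbf n\ge\sqrt{m_n},\ \ |\mathbf p|\le5\sqrt{m_n}\}.$$
The integrals of $|f_n|^2$ over the two balls have positive limits, since $\hat h$ is entire and non-zero. On the first ball $\rho_n^+\ge m_n^{-3}e^{-\beta/2}$, by (6.2). Hence $\mu_{A_n}(\Gamma_n)\ge c\,m_n^{-3}$ for large $n$.

Smear $A_n$ with a smooth probability density supported in the unit ball, whose Fourier transform has modulus at least $1/2$ for $|p|\le8+5\sqrt{m_n}$. Call the result $\tilde A_n$. Then $A=\sum_n2^{-n}\tilde A_n$ is a local element of $\mathcal A$. Since the species are independent, $\mu_A=\sum_n4^{-n}\mu_{\tilde A_n}$ away from $p=0$. Thus
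$$\int e^{-py}\,d\mu_A\ \ge\ \frac c4\,m_n^{-4}\exp\big(|\mathbf y|\sqrt{m_n}-8|y_0|\big)$$
for all large $n$, and the right side is unbounded. ∎

## 7. Concluding remarks

Propositions 4.2 and 5.2 give the largest tube of [BB, Cor. 5.4] with no hypothesis on the thermal state. Proposition 6.1 shows that the origin of the state as a limit of Gibbs states cannot be replaced by local normality, even for homogeneous pure phases.

Our results concern bounded observables, and we do not claim that the limit states are locally normal. They do not subsume [GJ, JR], which treat unbounded fields in a model for which we have not verified 4′ and 5′.

For non-conformal theories in $d\ge3$, Lemma 2.1, Proposition 3.1 and Appendix A remain valid. What is missing is a family of finite-volume Gibbs states which is reflection positive. The difficulty is that a reflection plane then meets the walls of the box, which happens neither on a sphere nor on an interval.

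## Appendix A

Let $\mathcal M$ be a von Neumann algebra with cyclic and separating vector $\Omega$ and modular objects $\Delta$, $J$, and put $j=\mathrm{Ad}\,J$. The natural cone $\mathcal P_n$ of $\mathcal M\otimes M_n(\mathbb C)$ consists of $n\times n$ matrices of vectors. It is self-dual and has two descriptions [BR, Sec. 2.5.4]:

- it is the closed convex cone generated by the matrices $(A_ij(A_k)\Omega)_{ik}$ with $A_i\in\mathcal M$;
- it is the closure of the set of matrices $(\Delta^{1/4}X_{ik}\Omega)_{ik}$ with $0\le X\in\mathcal M\otimes M_n(\mathbb C)$.

We call a bounded operator *reflection positive* if, acting entrywise, it preserves every $\mathcal P_n$. This is complete positivity in the sense of [SW].

We use Borchers' theorem [Bo] in the following form. Suppose that $Q\ge0$, $Q\Omega=0$ and $e^{itQ}\mathcal Me^{-itQ}\subset\mathcal M$ for $\pm t\ge0$. Then $JQJ=Q$ and $\Delta^{iu}Q\Delta^{-iu}=e^{\mp2\pi u}Q$.

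**Lemma A.1:**

*(i) Products, adjoints and weak limits of reflection positive operators are reflection positive. So is $Xj(X)$ for $X\in\mathcal M$.*

*(ii) If $Q$ is as in Borchers' theorem, then $e^{-bQ}$ is reflection positive for $b\ge0$.*

*(iii) If $T$ is reflection positive for $(\mathcal M\otimes\mathcal M,\Omega\otimes\Omega)$, then its compression to $\mathcal H\otimes\Omega$ is reflection positive for $\mathcal M$.*

*(iv) If $S$ and $T$ are reflection positive Hilbert–Schmidt operators, then $\mathrm{Tr}\,ST\ge0$.*

**Proof:** (i) This follows from self-duality and the first description of $\mathcal P_n$.

(ii) For $A\in\mathcal M$ and $t=\pm b$, Borchers' theorem gives
$$\Delta^{iu}e^{itQ}A\Omega=\exp(ite^{\mp2\pi u}Q)\,\Delta^{iu}A\Omega .$$
Since $e^{itQ}A\Omega\in\mathcal M\Omega$, both sides extend continuously to $-1/2\le\mathrm{Im}\,u\le0$ and are analytic in the interior. At $u=-i/4$ we obtain the known identity (cf. [BDL])
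$$e^{-bQ}\Delta^{1/4}A\Omega=\Delta^{1/4}\,(e^{itQ}Ae^{-itQ})\,\Omega .$$
Now $\mathrm{Ad}\,e^{itQ}$ is an endomorphism of $\mathcal M$, so it preserves positive matrices. The second description of $\mathcal P_n$ gives the claim.

(iii) The isometry $\xi\mapsto\xi\otimes\Omega$ maps the cones of $\mathcal M$ into those of $\mathcal M\otimes\mathcal M$, by the first description. Its adjoint maps them back, by self-duality.

(iv) Identify the Hilbert–Schmidt operators with $\mathcal H\otimes\overline{\mathcal H}$, and let $\mathcal P$ be the natural cone of $(\mathcal M\otimes\overline{\mathcal M},\Omega\otimes\overline\Omega)$. By Kaplansky's theorem, $\mathcal P$ is the closure of the set of vectors $K(j\otimes\bar j)(K)\,\Omega\otimes\overline\Omega$, where $K=\sum_iA_i\otimes\overline{B_i}$ is a finite sum. The scalar product of such a vector with $T$ is
$$\sum_{i,k}\big(A_ij(A_k)\Omega,\ T\,B_ij(B_k)\Omega\big)\ge0 .$$
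Since $\mathcal P$ is self-dual, $T\in\mathcal P$. Likewise $S^*\in\mathcal P$. Their scalar product $\mathrm{Tr}\,ST$ is therefore non-negative. ∎

## Appendix B

**Lemma B.1:** *Let $0<4\rho\le\eta\le1/4s$, and start from the open cap of angular radius $\rho$ around $u_0\in S^s$. There is a finite sequence of doublings, each adjoining to the current set its mirror image in a great sphere, with the following properties.*

*(i) At each step the current set lies in an open hemisphere bounded by the mirror.*

*(ii) The final number of caps is at least $(\eta/8\rho)^s$.*

*(iii) The product of reflections carrying the first cap to any other lies within $s\eta$, in operator norm, of a matrix $\mathrm{diag}(1,\pm1,\dots,\pm1)$.*

**Proof:** Let $m\ge0$ be the largest integer with $2^{m+2}\rho\le\eta$, and put $\varphi_i=\arg(\xi_0+i\xi_i)$. We proceed in rounds $i=1,\dots,s$. In round $i$ we reflect successively in the hyperplanes
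$$\varphi_i=(2^{k+2}-2)\rho,\qquad k=0,\dots,m-1 .$$
This produces $2^{ms}$ caps. Since $2^{m+3}\rho>\eta$, (ii) follows.

The maps arising in round $i$ act only in the $(u_0,u_i)$-plane, by $\varphi_i\mapsto4\rho l\pm\varphi_i$ with $0\le l<2^m$. Each lies within $\eta$ of the identity or of the sign change of $\xi_i$. This gives (iii).

In particular, every point of every cap lies within $s\eta+\rho\le1/2$ of $u_0$, so $\xi_0\ge1/2$. The coordinate $\xi_i$ is unchanged before round $i$. At the start of that round we thus have $|\xi_i|<\rho$, and hence $|\varphi_i|<2\rho$. By induction, after $k$ doublings in round $i$ the set lies in $-2\rho<\varphi_i<(2^{k+2}-2)\rho$. This gives (i). ∎
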